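\documentclass{ws-p8-50x6-00}

\begin{document}

\title{Charmless $B$ decays beyond first-order $SU(3)$ breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\abstracts{
I study CP violation in charmless $B$ meson decays with flavor $SU(3)$, keeping all annihilation amplitudes and the most general symmetry breaking, of size $\varepsilon$. I show that first-order breaking mimics a shift of $\phi_3$ exactly, in all modes at once, apart from the one phase measured by the isospin analysis. There are nevertheless relations among CP asymmetries from which this breaking cancels. I derive four of them for $B\to VV$, a sum rule for $B^+$ decays into $2k+1$ charged mesons with corrections of order $\varepsilon^{k+1}$, and a sharp inequality for the $\pi\pi$, $K\pi$ and $KK$ modes.
}

\section{Introduction}

Flavor $SU(3)$ symmetry is the least model-dependent of the approaches to exclusive $B$ meson decays reviewed by Li\cite{Li}. The fit to the $\pi\pi$, $K\pi$ and $KK$ modes reported there gives $\phi_3=70^\circ$. It drops the annihilation amplitudes, and estimates symmetry breaking only through $f_K/f_\pi$. In this paper I remove both approximations and ask which statements about CP violation survive.

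The $b\to q$ transitions, $q=d,s$, are governed by\cite{BBL}
\begin{eqnarray}
H_{\rm eff}^q=\frac{G_F}{\sqrt2}\sum_{p=u,c}V_p^q
\left[C_1O_1^{(p)}+C_2O_2^{(p)}+\sum_{i=3}^{10}C_iO_i\right]\;,
\end{eqnarray}
where $V_p^q=V_{pq}^*V_{pb}$ and $V_{ub}=|V_{ub}|e^{-i\phi_3}$. Unitarity of the Cabibbo-Kobayashi-Maskawa (CKM) matrix implies
\begin{eqnarray}
J_d=-J_s\equiv J\;,\qquad J_q={\rm Im}(V_u^qV_c^{q*})\;.
\label{jar}
\end{eqnarray}
I write $\bar A$ for a $b$ decay amplitude and $A$ for its CP conjugate, which follows from $V\to V^*$. My assumption about strong dynamics is the usual one: hadronic matrix elements have a covariant expansion in the quark mass spurion, of size $\varepsilon\propto m_s-m_d$. The coefficients of the expansion are arbitrary. I call a result {\it protected} if its error is ${\cal O}(\varepsilon^2)$ for all values of these coefficients.

Present global fits include annihilation. With exact $SU(3)$ they disagree with the data on decays into two pseudoscalar mesons ($PP$)\cite{BPP} and two vector mesons ($VV$)\cite{BVV}. The $PP$ data can be described once the breaking is modelled after factorization\cite{BM}. Protected results would avoid this model dependence, but apart from isospin relations the searches for them have been negative. Gronau found no protected linear relation among CP asymmetries in two- and three-body decays into charged pions and kaons\cite{G13}. Grossman, Ligeti and Robinson found none for the physical $PP$ and $PV$ modes\cite{GLR}. The recent CP sum rules of Ref.~\cite{Geng} hold in the symmetry limit.

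In Sec.~2 I determine all the protected information on $\phi_3$ contained in charmless decays. In Secs.~3--6 I construct protected relations among CP asymmetries. They escape the above negative results by being nonlinear, or by using interference within a final state. To my knowledge they are the first such relations among measurable asymmetries of charmless $B$ meson decays that do not follow from isospin and neglect no decay topology.

\section{Broken $SU(3)$ Symmetry}

In this section isospin is exact and the small coefficients $C_{7,8}$ are neglected. This is the most favorable setting for extracting $\phi_3$, because electroweak penguins are then tied to tree amplitudes\cite{NR,GPY}.

Let $e_u,e_d,e_s$ be the basis of a flavor triplet, and let the tensor $e_{ij}^k$ stand for the operator $(\bar q_ib)_{V-A}(\bar q_jq_k)_{V-A}$. Up to triplet operators, a Fierz transformation gives $O_1^{(u)}=\frac23O_9=e_{qu}^u$ and $O_2^{(u)}=\frac23O_{10}=e_{uq}^u$. With $h_\pm^q=e_{uq}^u\pm e_{qu}^u$, the amplitudes are
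\begin{eqnarray}
\bar A^q&=&\sum_{p=u,c}V_p^qF_p(e_q)+\sum_{\tau=\pm}w_\tau^qF(h_\tau^q)\;,
\label{amp}\\
w_\pm^q&=&\frac12(C_2\pm C_1)V_u^q+\frac34(C_{10}\pm C_9)(V_u^q+V_c^q)\;.
\end{eqnarray}
The linear maps $F_u$, $F_c$ and $F$ assign to an operator its matrix elements for all $B$ mesons and all charmless final states, of any multiplicity. They are arbitrary covariant functions of the spurion $S=\varepsilon(\Pi-1/3)$, where $\Pi={\rm diag}(0,0,1)$. Annihilation and final-state interactions are thus included.

The result is the following. {\it Let $V$ and $V'$ be any two CKM matrices with $J,J'\ne0$, and let $\theta=\arg(w_+'^d/w_+^d)$. For any $F_u,F_c,F$ there are covariant maps $F_u',F_c',F'$, containing at most one further insertion of the spurion, such that for all modes}
\begin{eqnarray}
\bar A'^s=\bar A^s\;,\quad A'^s=A^s\;,\quad
\bar A'^d=e^{i\theta}\bar A^d\;,\quad A'^d=e^{-i\theta}A^d\;.
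\label{ri}
\end{eqnarray}

To prove it, note that $V_u'^q$ and $V_c'^q$ form a basis of the complex numbers over the reals. So do $w_+'^s$ and $w_-'^s$, because
\begin{eqnarray}
{\rm Im}(w_+'^sw_-'^{s*})=\frac34(C_1C_{10}-C_2C_9)J_s'\ne0\;.
\end{eqnarray}
Hence there are unique {\it real} numbers $a$, $b$, $c$ and $r$ satisfying
\begin{eqnarray}
& &V_{p'}^s=\sum_pV_p'^sa^s_{pp'}\;,\qquad
e^{i\theta}V_{p'}^d=\sum_pV_p'^da^d_{pp'}\;,\qquad
w_{\tau'}^s=\sum_\tau w_\tau'^sc_{\tau\tau'}\;,
\nonumber\\
& &e^{i\theta}w_+^d=r\,w_+'^d\;,\qquad
e^{i\theta}w_-^d-w_-'^d=\sum_pV_p'^db_p\;.
\label{real}
\end{eqnarray}

Let $\Pi_1$ and $\Pi_2$ denote $\Pi$ acting on the indices $i$ and $j$ of $e_{ij}^k$, and let $Q_\pm$ symmetrize or antisymmetrize these indices. Define three covariant maps, each linear in $\Pi$,
\begin{eqnarray}
N=\Pi_1+\Pi_2\;,\qquad K=\Pi_2-\Pi_1\;,\qquad
(Ev)^{ij}_k=\epsilon^{ijl}\epsilon_{kmn}v^m\Pi^n_l\;,
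\end{eqnarray}
where $v$ is a triplet and $\epsilon^{ijl}$ is the Levi-Civita tensor. They act as
\begin{eqnarray}
& &Nh_\pm^s=h_\pm^s\;,\qquad Kh_\pm^s=h_\mp^s\;,\qquad
Nh_\pm^d=Kh_\pm^d=0\;,
\nonumber\\
& &Ee_d=h_-^d\;,\qquad Ee_s=0\;.
\end{eqnarray}
With $r_+=r$ and $r_-=1$, set
\begin{eqnarray}
F_p'(v)&=&\sum_{p'}F_{p'}\left(\left[a^d_{pp'}
+(a^s_{pp'}-a^d_{pp'})\Pi\right]v\right)+b_pF(Ev)\;,
\nonumber\\
F'(h)&=&\sum_\tau F\left(\left[r_\tau+(c_{\tau\tau}-r_\tau)N
+c_{\tau,-\tau}K\right]Q_\tau h\right)\;.
\label{new}
\end{eqnarray}
On the physical operators these maps give
\begin{eqnarray}
& &F_p'(e_s)=\sum_{p'}a^s_{pp'}F_{p'}(e_s)\;,\qquad
F'(h_\tau^s)=\sum_{\tau'}c_{\tau\tau'}F(h_{\tau'}^s)\;,
\nonumber\\
& &F_p'(e_d)=\sum_{p'}a^d_{pp'}F_{p'}(e_d)+b_pF(h_-^d)\;,\qquad
F'(h_\tau^d)=r_\tau F(h_\tau^d)\;.
\end{eqnarray}
Inserting them into Eq.~(\ref{amp}) with $V'$, and using Eq.~(\ref{real}), gives Eq.~(\ref{ri}) for $\bar A$. Since the coefficients are real, the complex conjugate of Eq.~(\ref{real}) gives it for $A$. This completes the proof.

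Now shift $\phi_3$ by an amount of order $\varepsilon$. The coefficients of $\Pi$, $N$, $K$ and $E$ in Eq.~(\ref{new}) are then ${\cal O}(\varepsilon)$. Because $\Pi=1/3+S/\varepsilon$, the new terms are ordinary first-order breaking terms with coefficients of order one. Treating the $B$-$\bar B$ mixing phases as measured inputs, I draw three conclusions.

First, Eq.~(\ref{ri}) preserves all flavor-tagged rates, direct CP asymmetries, and Dalitz and angular distributions, and all time-dependent asymmetries in $b\to s$ modes. No function of these data is a protected determination of $\phi_3$, however many modes are combined. This covers $SU(3)$ fits to rates and direct asymmetries, and the $K\pi$ and $K^*\pi$ methods of Refs.~\cite{NR,CPS}.

Second, time-dependent $b\to d$ asymmetries distinguish $V'$ from $V$ only through $\theta$. The operator $h_+^d$ is the only one with a $\Delta I=3/2$ part, and its weak phase relative to mixing is what the Gronau-London analysis measures\cite{GL}. This phase is therefore protected, and it exhausts the protected CKM information.

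Third, if only $U$-spin is used, even $\theta$ is lost. The coefficients of $V_u^q$ and $V_c^q$ are then two unrelated doublet operators. The first line of Eq.~(\ref{new}), with $\theta=0$ and $b_p=0$, leaves every amplitude unchanged. This covers the $B_d\to\pi^+\pi^-$, $B_s\to K^+K^-$ method\cite{F}.

The expansion of one weak phase in terms of two others is the known reparametrization invariance\cite{BS}. Jung and Schacht observed that $SU(3)$ breaking can approximately restore it in $B\to DD$ decays\cite{JS}. Equation (\ref{ri}) is exact, applies to all charmless modes, and respects the relations between electroweak penguins and trees.

\section{$U$-spin Reflection}

Consider a $b\to d$ mode and the $b\to s$ mode obtained from it by $d\leftrightarrow s$. Collect the amplitudes of each mode, for example its helicity amplitudes, into a column $\bar A^q=V_u^qT^q+V_c^qP^q$. Exchanging the two quarks together with their masses is an exact symmetry. Expanding at fixed $m_s+m_d$, one therefore has
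\begin{eqnarray}
(T^d,P^d)=(T,P)(\varepsilon)\;,\qquad
(T^s,P^s)=(T,P)(-\varepsilon)\;.
\label{refl}
\end{eqnarray}
Direct CP violation is described by the Hermitian matrix
\begin{eqnarray}
\Delta^q=\frac12\left(\bar A^q\bar A^{q\dagger}-A^qA^{q\dagger}\right)
=iJ_q\left(T^qP^{q\dagger}-P^qT^{q\dagger}\right)\;,
\label{del}
\end{eqnarray}
which does not depend on the overall phase of $A^q$ or of $\bar A^q$. Equations (\ref{jar}) and (\ref{refl}) give the familiar relation $\Delta^d+\Delta^s={\cal O}(\varepsilon)$\cite{G00}. The difference is instead even in $\varepsilon$:
\begin{eqnarray}
\Sigma\equiv\frac12(\Delta^d-\Delta^s)=M\eta M^\dagger+{\cal O}(\varepsilon^2)\;,
\qquad \eta=J\left(\matrix{0&i\cr -i&0\cr}\right)\;,
\label{sig}
\end{eqnarray}
where $M$ is the matrix with columns $T(0)$ and $P(0)$. Gronau noted this cancellation for rate differences\cite{G13}, and the general symmetry argument is given in Ref.~\cite{GGPS}. What has been missing is a relation among different $\Sigma$'s.

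I shall use the three pairs
\begin{eqnarray}
\begin{array}{cll}
 & b\to d & b\to s\\
1: & B_d\to\pi^+\pi^- & B_s\to K^+K^-\\
2: & B_s\to\pi^+K^- & B_d\to K^+\pi^-\\
3: & B_d\to K^+K^- & B_s\to\pi^+\pi^-
\end{array}
\label{six}
\end{eqnarray}
and their analogues with $\pi\to\rho$ and $K\to K^*$. Let $i$, $j$ and $l$ be the $d$ or $s$ flavors in the $B$ meson, the positive meson and the negative meson. At $\varepsilon=0$ the only invariant tensors are $\delta_{qj}\delta_{il}$ and $\delta_{qi}\delta_{jl}$. Pair 2 receives the first, pair 3 the second, and pair 1 both. This is the known triangle relation\cite{G13}
\begin{eqnarray}
M_1=M_2+M_3\;.
\label{tri}
\end{eqnarray}
Pair 3 proceeds through annihilation only.

\section{$B\to VV$ Decays}

For the six vector modes the $\Sigma_i$ are $3\times3$ matrices in helicity space. Flavor-tagged angular analyses determine them, up to the usual discrete ambiguities. {\it For every real $x$ they obey}
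\begin{eqnarray}
\det\left[x\,\Sigma_1+(1-x)\,\Sigma_2+x(x-1)\,\Sigma_3\right]
={\cal O}(\varepsilon^2)\;.
\label{det}
\end{eqnarray}
For example, $\det(2\Sigma_2+2\Sigma_3-\Sigma_1)={\cal O}(\varepsilon^2)$. No CKM parameter enters, and annihilation may have any size.

For the proof, let $M(x)=M_2+xM_3$. At $\varepsilon=0$, Eqs.~(\ref{sig}) and (\ref{tri}) give
\begin{eqnarray}
M(x)\eta M(x)^\dagger=\Sigma_2+x(\Sigma_1-\Sigma_2-\Sigma_3)+x^2\Sigma_3\;,
\end{eqnarray}
which is the matrix in Eq.~(\ref{det}). Its determinant vanishes, because $M(x)$ has only two columns. The $\Sigma_i$ have no first-order corrections, so neither does the determinant.

The determinant has degree six in $x$. Its values at $x=0,1$ and its leading coefficient only state that each $\Sigma_i$ has rank at most two. For such matrices it equals $x(1-x)$ times a cubic, which leaves four conditions linking the three pairs. {\it Near a generic point these four conditions are independent, and the $\Sigma_i$ obey no others.}

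Both claims concern the maximal rank of a Jacobian, so it suffices to check them at one point. Take the columns of $M(x)$ to be $(x,-1,0)^T$ and $(0,x,-1)^T$. The adjugate of $M(x)\eta M(x)^\dagger$ is then $-J^2nn^T$ with $n=(1,x,x^2)^T$, and $M_1^\dagger n=(1-x)(1,x)^T$. Varying $M_1$ alone changes the determinant by
\begin{eqnarray}
-2J^2x(1-x)\,{\rm Re}\left[(1,x,x^2)\,\delta M_1\,\eta\,(1,x)^T\right]\;.
\label{var}
\end{eqnarray}
The last factor can be any real cubic, which proves independence. Hermitian $3\times3$ matrices of rank two have eight parameters, so the solutions form a manifold of dimension $24-4=20$.

It remains to show that the 24 real parameters in $M_2$ and $M_3$ fill this manifold. A variation preserves $\Sigma_i$ only if $\delta M_i=M_iX_i$ with $X_i\eta+\eta X_i^\dagger=0$. Such an $X_i$ is a real traceless matrix plus an imaginary multiple of the identity. In particular, if one diagonal entry vanishes, both do. Equation (\ref{tri}) requires $M_2X+M_3Y=0$, where $X=X_2-X_1$ and $Y=X_3-X_1$. At the chosen point this says that the first row of $Y$ and the second row of $X$ vanish, and that the two remaining rows are equal. Those rows have the forms $(Y_{21},0)$ and $(0,X_{12})$, so $X=Y=0$. Only the four parameters of a common $X_i$ are redundant. The image thus has dimension 20, as claimed.

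The cancellation in Eq.~(\ref{det}) needs both transitions. First-order breaking violates Eq.~(\ref{tri}) in each of them\cite{G13}. By Eq.~(\ref{var}), the same determinant formed from the $\Delta_i^d$ or the $\Delta_i^s$ alone is therefore of order $\varepsilon$.

\section{Multi-body Decays}

Consider $B^+$ decays into $k+1$ positive and $k$ negative pions or kaons, with $k\ge1$. Let $z_0=+1$ for $b\to d$ and $z_0=-1$ for $b\to s$. Label the negative mesons by $z_1,\dots,z_k$ and the positive mesons by $y_0,\dots,y_k$, with $+1$ for a pion and $-1$ for a kaon. Flavor conservation requires $y$ to be a rearrangement of $z=(z_0,\dots,z_k)$.

Different modes are compared at equal values of kinematic variables defined without reference to flavor. For three bodies I use the two invariant masses of oppositely charged pairs. In general one may use the directions of the three-momenta and the ratios of their magnitudes. Define
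\begin{eqnarray}
A_S(z)=\sum_yA(y;z)\;,\qquad
\Delta_S(z)=\frac12\left(|\bar A_S(z)|^2-|A_S(z)|^2\right)\;.
\end{eqnarray}
All terms in $A_S$ belong to one final state, with the momenta of the positive mesons permuted. An amplitude analysis of that state therefore determines $\Delta_S$. {\it At each kinematic point,}
\begin{eqnarray}
\sum_{z_0,\dots,z_k}z_1z_2\cdots z_k\,\Delta_S(z)={\cal O}(\varepsilon^{k+1})\;.
\label{high}
\end{eqnarray}

To prove this, recall that every $U$-spin invariant is a sum of products of traces and of index lines. Here each line joins one of the $z_l$ to a positive meson. A spurion inserted on line $l$ gives a factor proportional to $\varepsilon z_l$, while traces are flavor independent. The terms of order $\varepsilon^m$ in $T$ and $P$ are thus linear combinations of
\begin{eqnarray}
\prod_{l=0}^k\delta_{y_{\sigma(l)}z_l}\,z_l^{n_l}\;,\qquad \sum_ln_l\le m\;,
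\end{eqnarray}
where $\sigma$ is a permutation and the coefficients depend only on the kinematics. The sum over $y$ removes the Kronecker symbols. After this sum the coefficient of $\varepsilon^m$ is a polynomial in $z$ of degree at most $m$.

Products and complex conjugates inherit this property. By Eqs.~(\ref{jar}) and (\ref{del}), $\Delta_S=z_0JG(z)$, where $G$ has it too. The left-hand side of Eq.~(\ref{high}) is $J\sum_zz_0z_1\cdots z_kG(z)$. A monomial of degree at most $k$ lacks one of the $k+1$ variables, and the sum over that variable vanishes. This proves Eq.~(\ref{high}). The order is exact in general, since $G\propto\prod_l(1+\varepsilon z_l)$ is allowed.

Alternating sums of this type are known for amplitudes and squared amplitudes\cite{GGS}. Symmetrized three-body amplitudes have been used in the symmetry limit\cite{GR}. Combining the two ideas turns the sum into a relation among measurable CP asymmetries, of arbitrarily high order in the breaking.

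For three bodies Eq.~(\ref{high}) reads
\begin{eqnarray}
& &\Delta(\pi^+\pi^+\pi^-)-\Delta(K^+K^+K^-)
\nonumber\\
& &\qquad=\Delta_S(\pi^+K^+K^-)-\Delta_S(K^+\pi^+\pi^-)+{\cal O}(\varepsilon^2)\;.
\label{three}
\end{eqnarray}
Number the positive mesons 1 and 2. For the two modes on the right, $A_S=A(s_{13},s_{23})+A(s_{23},s_{13})$. On the axis $s_{13}=s_{23}$ this gives $\Delta_S=4\Delta$, and no amplitude analysis is needed.

The relation can then be tested by counting events in a symmetric band $|s_{13}-s_{23}|<w$. Let $\Delta_A$ be formed from the difference of the two amplitudes in $A_S$. The parallelogram identity gives $4\int\Delta=\int(\Delta_S+\Delta_A)$ over the band, and $\Delta_A={\cal O}(w^2)$. Including the factor $1/2$ for identical mesons, the CP differences of the partial widths in the band satisfy
\begin{eqnarray}
& &\Delta\Gamma(\pi^+\pi^+\pi^-)-\Delta\Gamma(K^+K^+K^-)
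\nonumber\\
& &\qquad=2\left[\Delta\Gamma(\pi^+K^+K^-)-\Delta\Gamma(K^+\pi^+\pi^-)\right]\;,
\label{band}
\end{eqnarray}
up to terms of relative order $\varepsilon^2$ and $w^2$. Over the whole Dalitz plot $\Delta_A$ is unconstrained, which is why no relation was found in Ref.~\cite{G13}. The band must lie inside all four Dalitz plots. It should avoid light resonances and thresholds, near which an expansion in mass differences converges poorly.

\section{$B\to PP$ Decays}

For the modes in Eq.~(\ref{six}) the $\Sigma_i$ are numbers. Gronau obtained $\Sigma_1=\Sigma_2+{\cal O}(\varepsilon^2)$ by neglecting annihilation\cite{G13}. I now retain it. Let ${\cal B}=(|A|^2+|\bar A|^2)/2$, and let ${\cal A}=\Delta/{\cal B}$ be the direct asymmetry. For the CP eigenstates define $\zeta=(q/p)\bar AA^*/{\cal B}$, where $q/p$ is the mixing phase factor. Then ${\rm Im}\,\zeta$ is the mixing-induced asymmetry, and $|\zeta|^2=1-{\cal A}^2$. {\it The protected constraint is}
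\begin{eqnarray}
|\Sigma_1-\Sigma_2+\Sigma_3|&\le&\frac12(R^d+R^s)+{\cal O}(\varepsilon^2)\;,
\label{ineq}\\
(R^q)^2&=&2{\cal B}_1^q{\cal B}_3^q\left[1+{\cal A}_1^q{\cal A}_3^q
-{\rm Re}(\zeta_1^q\zeta_3^{q*})\right]\;.
\nonumber
\end{eqnarray}

To derive it, introduce
\begin{eqnarray}
Z^q=\bar A_1^q\bar A_3^{q*}-A_1^qA_3^{q*}
=2iJ_q\left(T_1^qP_3^{q*}-P_1^qT_3^{q*}\right)\;.
\end{eqnarray}
At $\varepsilon=0$, Eq.~(\ref{tri}) gives $\Delta_1^q-\Delta_2^q+\Delta_3^q={\rm Re}\,Z^q$. By Eq.~(\ref{refl}), $Z^d-Z^s$ is even in $\varepsilon$, so
\begin{eqnarray}
\Sigma_1-\Sigma_2+\Sigma_3=\frac12{\rm Re}(Z^d-Z^s)+{\cal O}(\varepsilon^2)\;.
\end{eqnarray}
Expanding $|Z^q|^2$ gives $(R^q)^2$, with $q/p$ cancelling because modes 1 and 3 have the same parent. Equation (\ref{ineq}) follows. It is sharp: a change of the overall phase of $M_3$ rotates $Z^q$ without affecting any observable of pairs 1 and 3.

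A weaker form involves only quantities that have been measured. The rates ${\cal B}^d$ and ${\cal B}^s$ are positive quadratic forms in $(T,P)$, with real matrices $N_d$ and $N_s$ of equal determinant $J^2$. At $\varepsilon=0$ a real change of variables $(T,P)\to(\xi,\chi)$ therefore gives
\begin{eqnarray}
{\cal B}^d=|\xi|^2+|\chi|^2\;,\qquad
{\cal B}^s=\mu|\xi|^2+\mu^{-1}|\chi|^2\;,\qquad
\Sigma=2\,{\rm Im}(\xi\chi^*)\;.
\label{diag}
\end{eqnarray}
With $\kappa=|V_{us}/V_{ud}|^2$ and $V_{cd}/V_{cs}\simeq-V_{us}/V_{ud}$,
\begin{eqnarray}
\mu+\mu^{-1}={\rm tr}(N_d^{-1}N_s)
=\frac{\kappa+\kappa^{-1}+2\cos^2\phi_3}{\sin^2\phi_3}\;.
\end{eqnarray}
Equation (\ref{tri}) implies $\Sigma_1-\Sigma_2={\rm Im}[(\xi_1+\xi_2)\chi_3^*+\xi_3(\chi_1+\chi_2)^*]$ at $\varepsilon=0$. Hence
\begin{eqnarray}
|\Sigma_1-\Sigma_2|\le(|\xi_1|+|\xi_2|)|\chi_3|
+(|\chi_1|+|\chi_2|)|\xi_3|+{\cal O}(\varepsilon^2)\;.
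\label{rate}
\end{eqnarray}
Evaluating the right-hand side from measured rates through Eq.~(\ref{diag}) gives it a relative error of order $\varepsilon$. Unlike Eq.~(\ref{ineq}), this evaluation is not fully protected, but its first-order error multiplies the small annihilation amplitudes.

As an illustration I take rounded world averages\cite{PDG}, with branching ratios in units of $10^{-6}$, and ignore lifetime, phase-space and $B_s$ width-difference corrections:
\begin{eqnarray}
\begin{array}{c|cccc|cc}
i&{\cal B}^d&{\cal B}^s&{\cal A}^d&{\cal A}^s&|\xi|&|\chi|\\ \hline
1&5.4&27&0.31&-0.16&1.08&2.06\\
2&5.9&20&0.22&-0.083&0.93&2.25\\
3&0.08&0.72& & &0.18&0.22
\end{array}
\end{eqnarray}
The last two columns use $\kappa=0.053$ and $\phi_3=66^\circ$, for which $\mu\simeq23$. The bound in Eq.~(\ref{rate}) is 1.2. The data give $\Sigma_1-\Sigma_2=1.5\pm0.5$, where the error comes mainly from the uncertainty of about 0.035 in ${\cal A}_1^s$. They depart from the relation without annihilation, and are consistent with the bound being saturated.

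For these six modes the inequality cannot be replaced by an equality. They have sixteen observables, three for each CP eigenstate and two for each $K\pi$ mode. The first-order breaking terms of the three pairs are independent\cite{G13}. At a generic point, $M_1$, $M_3$ and their breaking terms vary the twelve observables of pairs 1 and 3 freely. The phase of $M_3$ then varies $\Sigma_2$ with these twelve fixed. Finally, the breaking in pair 2 varies ${\cal B}_2^d$, ${\cal B}_2^s$ and $\Delta_2^d+\Delta_2^s$ with the other thirteen fixed. It varies them independently, because the three functions in Eq.~(\ref{diag}) are independent. The Jacobian is block triangular and has rank sixteen, so no equality with a nonvanishing gradient is protected.

\section{Conclusion}

I have extended the $SU(3)$ approach to arbitrary annihilation amplitudes and arbitrary symmetry breaking. The only protected CKM information is the weak phase of the $\Delta I=3/2$ amplitude relative to mixing. Any other extraction of $\phi_3$ from charmless decays needs a dynamical calculation of the breaking, as in perturbative QCD or QCD factorization, to reach an accuracy better than ${\cal O}(\varepsilon)$.

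The symmetry still predicts Eqs.~(\ref{det}), (\ref{high}) and (\ref{ineq}) beyond first order. These relations test the convergence of the flavor expansion and the doublet structure of the weak Hamiltonian. The $VV$ relations must await angular analyses of rare modes. The three-body relation (\ref{band}) involves four decays whose local CP asymmetries are already being measured\cite{LHCb}.

\end{document}
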